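\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{pifont}
\usepackage[hidelinks]{hyperref}

\newcommand{\cmark}{\ding{51}}
\newcommand{\xmark}{\ding{55}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\own}{\operatorname{own}}
\newcommand{\obs}{\operatorname{obs}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Best of Both Worlds Without Additivity:\\Possibility and Impossibility for Monotone Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When valuations are additive, indivisible goods or bads can be allocated by a lottery that is envy-free ex-ante and envy-free up to one item (EF1) ex-post. We ask how much of this survives when valuations are only assumed to be monotone. The answer depends sharply on how the ex-post envy is measured. On the positive side, every monotone instance, of goods or of bads, has an ex-ante envy-free lottery over complete allocations that are envy-free up to one item more-and-less (EF$_1^1$). On the negative side, the EF1 theorem fails for three agents and four bads with coverage costs, and removing any constant number of bads does not repair it. With $n$ agents and submodular valuations, ex-ante envy-freeness can force an ex-post envy of $\Omega(\sqrt{n/\log n})$ bads. This is tight up to a logarithmic factor whenever $n$ is a prime power. Thus, allowing one bad to be added to the envied bundle lowers the number that must be removed from the envious agent's bundle from roughly $\sqrt n$ to one.
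\end{abstract}

\section{Introduction}

\emph{Can a lottery be fair both before and after it is drawn?} For indivisible items, each half of this requirement is easy to meet alone. Giving everything to a random agent leaves no envy in expectation. And one can always find an allocation that is \emph{envy-free up to one item} (EF1), for goods~\cite{LMMS04,Bud11} and for bads~\cite{BSV21}. Neither fact needs any assumption on preferences beyond monotonicity.

Freeman, Shah, and Vaish~\cite{FSV20} proved that the two halves can be met together when valuations are \emph{additive}. For goods as well as bads, some lottery over EF1 allocations is exactly envy-free (EF) ex-ante. They also showed that ex-ante efficiency can be added if EF1 is relaxed to \emph{envy-freeness up to one item more-and-less} (EF$_1^1$), under which both bundles in a comparison may be adjusted by one item. These results started the literature on best-of-both-worlds fairness.

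Additivity, however, rules out the most common interactions between items. Two errands in the same part of town cost little more than one, while a third night shift is worse than the first. Additivity is also central to the known proofs. It makes an agent's expected utility depend only on her probability of receiving each item, so a fair fractional allocation can be computed first and rounded later. Without it, the rounding itself changes the expected utilities. Guarantees for broad non-additive classes have accordingly been much weaker. The standard result, for subadditive goods, loses a factor of two ex-ante~\cite{FMNP24}.

This leads to the question we study. \emph{With arbitrary monotone valuations, how fair ex-post can an exactly envy-free lottery be?}

\subsection{Our Results}

Throughout, every item must be allocated in every outcome.

Our first result (Section~\ref{sec:possible}) is that ex-ante EF and ex-post EF$_1^1$ are compatible for all monotone valuations and any number of agents, for goods and for bads. The lottery uses at most $n$ allocations. For subadditive valuations it is also ex-ante proportional and ex-post proportional up to one item (Prop1).

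Our second result is that the EF1 theorem does not extend in the same way. Section~\ref{sec:small} gives a counterexample with three agents and four bads. Section~\ref{sec:large} contains our main technical contribution, which shows that the failure is polynomially large. There are instances with submodular valuations over bads in which no ex-ante EF lottery is ex-post envy-free up to $k$ bads (EF$k$) unless $k=\Omega(\sqrt{n/\log n})$. For general monotone costs, the bound persists even if ex-ante envy up to a factor of $3/2$ is tolerated. Section~\ref{sec:upper} shows that $k=O(\sqrt{n\log n})$ suffices when $n$ is a prime power.

Table~\ref{tab:results} collects these results. One case that we do not settle is EF1 for monotone \emph{goods} with three or more agents. Section~\ref{sec:discussion} explains why our lower bounds do not reach it.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
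 & Monotone goods & Monotone bads\\ \hline
EF$_1^1$ & \cmark\ (Thm~\ref{thm:ef11}) & \cmark\ (Thm~\ref{thm:ef11})\\
EF1, $n=2$ & \cmark\ (Prop~\ref{prop:two}) & \cmark\ (Prop~\ref{prop:two})\\
EF1, $n\ge3$ & \textbf{?} & \xmark\ (Thm~\ref{thm:small}, Prop~\ref{prop:factor})\\
EF$k$, $1\le k\le 10^{-5}\sqrt{n/\ln n}$ & \textbf{?} & \xmark\ (Thm~\ref{thm:lower})\\
EF$k$, $k\ge16\sqrt{n\ln n}$, $n$ a prime power & \cmark\ (Thm~\ref{thm:upper}) & \cmark\ (Thm~\ref{thm:upper})
\end{tabular}
\caption{Ex-post guarantees that can (\cmark) and cannot (\xmark) always be combined with exact ex-ante envy-freeness. With additive valuations, every entry is a \cmark~\cite{FSV20}.}
\label{tab:results}
\end{table}

\subsection{Related Work}

For additive valuations, Aziz~\cite{Aziz20} gave a second proof of the theorem of~\cite{FSV20}, and Aziz et al.~\cite{ABL26} recently extended it to mixtures of goods and bads. Beyond additivity, exact ex-ante EF is compatible with ex-post EF1 for matroid-rank~\cite{BEF21} and multi-demand~\cite{HSV24} valuations, and Shah and Verma~\cite{SV26} treat Boolean valuations. For subadditive goods, Feldman et al.~\cite{FMNP24} obtain ex-ante $\frac12$-EF with ex-post EF1 and $\frac12$-EFX. For monotone goods, Kavitha et al.~\cite{KPV25} obtain ex-ante $\frac12$-EF with ex-post EFX, but leave some goods unallocated. Our positive result is exact ex-ante and allocates everything, with a weaker ex-post notion than in these two works.

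Panchapakesan and Vaish~\cite{PV26} reduce the existence of such lotteries to the existence of allocations that can be made envy-free by subsidies. They show that with submodular goods, no EF1 allocation need have this property. Their instance still admits an ex-ante EF lottery over EF1 allocations. To our knowledge, ours are the first monotone instances with equal entitlements that admit none. We certify impossibility by a sum of envy constraints, a special case of the dual certificates in~\cite{PV26}.

Rounding a division of a cake is an established route to \emph{deterministic} guarantees for non-additive valuations~\cite{BCF22,Iga23,BV25,DI26}. The closest work is by Barman and Verma~\cite{BV25}, who use the multilinear extension, and by Dupr\'e la Tour and Igarashi~\cite{DI26}, who give a general transfer theorem. We use a correlated rounding, known in statistics as systematic sampling~\cite{Mad49}. It preserves envy-freeness exactly in expectation while keeping all realizations of a bundle close to one another.

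Bounds of order $\sqrt n$ arise through discrepancy theory when groups of agents must share bundles~\cite{MS22}. In our lower bound no bundle is shared, and the tension comes from the ex-ante requirement. Our upper bound adapts the non-additive discrepancy method of Dupr\'e la Tour and Fujii~\cite{DF25} and Hollender et al.~\cite{HMMS25}; see also~\cite{DI26}. We include it to show that the lower bound is nearly tight.

\section{Preliminaries}

Let $N=[n]=\{1,\dots,n\}$ be a set of $n\ge2$ agents and $M$ a set of $m$ items.

\paragraph{Allocations and Lotteries}
An \emph{allocation} $A=(A_1,\dots,A_n)$ is an ordered partition of $M$ into possibly empty bundles. A \emph{lottery} is a probability distribution over allocations. It satisfies a property \emph{ex-post} if every allocation in its support does.

\paragraph{Preferences}
Agent $i$ has a valuation $v_i:2^M\to\R$ with $v_i(\emptyset)=0$. The items are \emph{goods} if every $v_i$ is nondecreasing under inclusion, and \emph{bads} if every $v_i$ is nonincreasing. In both cases we call the instance \emph{monotone}. For bads we write $c_i=-v_i$ for the \emph{cost} function.

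A set function $f$ is \emph{submodular} if $f(S\cup T)+f(S\cap T)\le f(S)+f(T)$ for all $S,T$, and \emph{supermodular} if $-f$ is submodular. It is \emph{subadditive} if $f(S\cup T)\le f(S)+f(T)$ for all disjoint $S,T$. Thus submodular valuations over bads correspond to supermodular costs, for which each bad hurts more as the workload grows.

\subsection{Fairness Properties}

\begin{definition}[Ex-ante Envy-Freeness and Proportionality]
A lottery is \emph{ex-ante EF} if $\E[v_i(A_i)]\ge\E[v_i(A_h)]$ for all $i,h\in N$. For bads and $\alpha\ge1$, it is \emph{ex-ante $\alpha$-EF} if $\E[c_i(A_i)]\le\alpha\,\E[c_i(A_h)]$ for all $i,h\in N$. It is \emph{ex-ante proportional} if $\E[v_i(A_i)]\ge v_i(M)/n$ for all $i\in N$.
\end{definition}

\begin{definition}[Envy-Freeness Up To $k$ Items (EF$k$)]
An allocation $A$ is \emph{EF$k$} if for all $i,h\in N$ there is a set $D$ with $|D|\le k$ such that $v_i(A_i)\ge v_i(A_h\setminus D)$ in the case of goods, or $v_i(A_i\setminus D)\ge v_i(A_h)$ in the case of bads.
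\end{definition}

\begin{definition}[Envy-Freeness Up To One Item More-and-Less (EF$_1^1$)~\cite{BK19}]
An allocation $A$ is \emph{EF$_1^1$} if for all $i,h\in N$ there are sets $D,D'\subseteq M$ of size at most one such that $v_i(A_i\cup D)\ge v_i(A_h\setminus D')$ in the case of goods, or $v_i(A_i\setminus D)\ge v_i(A_h\cup D')$ in the case of bads.
\end{definition}

\begin{definition}[Proportionality Up To One Item (Prop1)~\cite{CFS17}]
An allocation is \emph{Prop1} if every agent $i$ reaches value $v_i(M)/n$ after adding at most one good to her bundle, or removing at most one bad from it.
\end{definition}

\subsection{Two Tools for Bads}

For an allocation $A$ of bads, define the total own cost and the total observed cost over all ordered pairs of agents:
\[
\own(A)=(n-1)\sum_{i\in N}c_i(A_i),\qquad \obs(A)=\sum_{i\in N}\sum_{h\ne i}c_i(A_h).
\]

\begin{lemma}\label{lem:certificate}
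If $\own(A)>\alpha\cdot\obs(A)$ for every allocation $A$ in the support of a lottery, then the lottery is not ex-ante $\alpha$-EF.
\end{lemma}
\begin{proof}
Summing the ex-ante constraints over all $i\ne h$ would give $\E[\own(A)]\le\alpha\,\E[\obs(A)]$.
\end{proof}

Adding the same set function to every $c_i$ does not change $\own(A)-\obs(A)$.

\begin{lemma}\label{lem:doubling}
If $c\ge0$ and $c(S\cup\{b\})\ge2c(S)$ for all $S$ and all $b\notin S$, then $c$ is nondecreasing and supermodular.
\end{lemma}
\begin{proof}
Monotonicity is immediate. The supermodular inequality is an equality for nested sets. If $S$ and $T$ are not nested, then $c(S\cup T)\ge2\max\{c(S),c(T)\}\ge c(S)+c(T)$.
\end{proof}

\section{Possibility: Ex-ante EF + Ex-post EF$_1^1$}\label{sec:possible}

\begin{theorem}\label{thm:ef11}
Every monotone instance, of goods or of bads, has a lottery that is ex-ante EF and ex-post EF$_1^1$. The lottery can be chosen to have at most $n$ allocations in its support, with every bundle an interval in a prescribed order of the items.
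\end{theorem}

The idea is to fix a rounding rule first, and then to let the agents divide a cake whose pieces they evaluate through that rule.

Number the items $0,1,\dots,m-1$ in the prescribed order. For real numbers $0\le a\le b\le m$ and a shift $u\in[0,1)$, let
\[
R_u(a,b)=\{g\in M: a\le g+u<b\}.
\]
The following lemma says that the bundle depends very little on the shift.

\begin{lemma}\label{lem:shift}
For all $a\le b$ and all $u,u'\in[0,1)$, we have $|R_u(a,b)\setminus R_{u'}(a,b)|\le1$.
\end{lemma}
\begin{proof}
Let $g$ lie in the difference. If $u<u'$, then $g+u<b\le g+u'$. If $u'<u$, then $g+u'<a\le g+u$. In either case, the integer $g$ is confined to a fixed interval of length less than one.
\end{proof}

We divide the cake using Gale's extension of the KKM lemma. Let $\Delta=\{z\in\R^n_{\ge0}:\sum_jz_j=1\}$.

\begin{proposition}[Gale~\cite{Gale84}]\label{prop:gale}
For $i,j\in[n]$, let $C^i_j\subseteq\Delta$ be closed. Suppose that for every $i$ and every $z\in\Delta$, there is a $j$ with $z_j>0$ and $z\in C^i_j$. Then there are a point $z\in\Delta$ and a permutation $\sigma$ such that $z\in C^i_{\sigma(i)}$ for all $i$.
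\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ef11}]
Define $V_i(a,b)=\int_0^1v_i(R_u(a,b))\,du$. Moving an endpoint by $\delta$ changes $R_u(a,b)$ only for a set of shifts of measure at most $\delta$, so $V_i$ is continuous. Also, $V_i(a,a)=0$.

A point $z\in\Delta$ determines cuts $x_0=0$ and $x_j=m(z_1+\dots+z_j)$. Call piece $j$ a \emph{favorite} of agent $i$ at $z$ if it maximizes $V_i(x_{j-1},x_j)$ over $j\in[n]$. We first find a point at which the agents have distinct favorites. This step is the standard argument for envy-free cake and chore division~\cite{Str80,Su99,FHM19}.

For goods, let $C^i_j$ be the set of points at which piece $j$ is a favorite of $i$. Every piece has nonnegative value and pieces of length zero have value zero, so some favorite has positive length. For bads, let $C^i_j$ be the set of points at which piece $j+1$ is a favorite of $i$, with indices modulo $n$. If all coordinates of $z$ are positive, the hypothesis of Proposition~\ref{prop:gale} is immediate. Otherwise there is a $j$ with $z_j>0$ and $z_{j+1}=0$, and piece $j+1$ is a favorite because no piece has positive value. In both cases the sets are closed. Proposition~\ref{prop:gale} therefore gives cuts and an assignment of distinct favorite pieces to the agents.

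Draw a single shift $u$ uniformly from $[0,1)$. An agent $i$ who is assigned piece $j$ receives $A_i(u)=R_u(x_{j-1},x_j)$. These bundles are intervals that partition $M$. The lottery is ex-ante EF because each agent is assigned a favorite piece. The allocation depends on $u$ only through its comparisons with the fractional parts of $x_1,\dots,x_{n-1}$, so at most $n$ allocations occur.

For the ex-post guarantee, fix agents $i,h$ and a shift $u$, and let $\pi_i=\E[v_i(A_i)]$. Since $\E[v_i(A_h)]\le\pi_i$, there are shifts $u^+$ and $u^-$ with
\[
v_i(A_i(u^+))\ \ge\ \pi_i\ \ge\ v_i(A_h(u^-)).
\]
For goods, monotonicity gives
\begin{equation}\label{eq:goods}
v_i\bigl(A_i(u)\cup A_i(u^+)\bigr)\ \ge\ \pi_i\ \ge\ v_i\bigl(A_h(u)\cap A_h(u^-)\bigr).
\end{equation}
For bads, it gives
\begin{equation}\label{eq:bads}
v_i\bigl(A_i(u)\cap A_i(u^+)\bigr)\ \ge\ \pi_i\ \ge\ v_i\bigl(A_h(u)\cup A_h(u^-)\bigr).
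\end{equation}
By Lemma~\ref{lem:shift}, each union adds at most one item to the realized bundle, and each intersection removes at most one. Hence $A(u)$ is EF$_1^1$.
\end{proof}

\begin{corollary}\label{cor:prop}
Every monotone instance with subadditive valuations has a lottery that is ex-ante EF, ex-ante proportional, ex-post EF$_1^1$, and ex-post Prop1.
\end{corollary}
\begin{proof}
In the lottery above, $n\pi_i\ge\sum_h\E[v_i(A_h)]\ge v_i(M)$. Prop1 follows from the first inequality in~\eqref{eq:goods} or~\eqref{eq:bads}.
\end{proof}

\section{Impossibility: Ex-ante EF + Ex-post EF1 for Bads}\label{sec:small}

Theorem~\ref{thm:ef11} adjusts both bundles in each comparison. We now show that, for bads, adjusting only the envious agent's bundle is not enough.

The obstruction is that EF1 and ex-ante EF look at different sets. Whether an agent may hold a bundle under EF1 depends on its cost \emph{after} a bad is removed. Her ex-ante envy depends on the cost of the \emph{whole} bundle. Without additivity, the agents who may hold a bundle can be exactly those who find it most costly.

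\begin{theorem}\label{thm:small}
There is an instance with three agents, four bads, and weighted coverage costs in which no lottery is ex-ante EF and ex-post EF1.
\end{theorem}
\begin{proof}
Let $M=\{b_0,b_1,b_2,b_3\}$ and
\[
c_i(S)=3\cdot\one[b_i\in S]+4\cdot\one[S\setminus\{b_i\}\ne\emptyset].
\]
One may think of $b_i$ as an errand near agent $i$'s home, and of the other errands as sharing a single trip into town.

Let $A$ be EF1. Some agent holds at least two bads, and her cost stays positive after one is removed. Hence no bundle is empty, and the bundle sizes are $2,1,1$. By symmetry, assume that agent $1$ holds the pair. If $b_1\notin A_1$, then her cost after a removal is $4$, while another agent holds $\{b_1\}$, which costs her $3$. So $b_1\in A_1$.

Bundle $A_h$ contributes $2c_h(A_h)-\sum_{i\ne h}c_i(A_h)$ to $\own(A)-\obs(A)$. The singleton $\{b_0\}$ contributes $0$, and any other singleton contributes at least $6-8=-2$. If $A_1=\{b_1,b_0\}$, the pair contributes $14-4-4=6$, and the total is at least $2$. Otherwise the pair contributes $14-7-4=3$, one of the singletons is $\{b_0\}$, and the total is at least $1$. Lemma~\ref{lem:certificate} with $\alpha=1$ completes the proof.
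\end{proof}

These costs have decreasing marginals. With increasing marginals, even approximate ex-ante fairness is out of reach.

\begin{proposition}\label{prop:factor}
For every $n\ge3$ and $1\le\alpha<n-1$, there is an instance with $n+1$ bads and supermodular costs in which no lottery is ex-ante $\alpha$-EF and ex-post EF1.
\end{proposition}
\begin{proof}
Let $M=\{b_0,\dots,b_n\}$ and $H\ge2$. For agent $i$, the singleton $\{b_i\}$ costs $H$ and other singletons cost $H^2$. A pair costs $H^4$ if it contains $b_i$, and $H^3$ otherwise. A set $S$ with $|S|\ge3$ costs $H^{|S|+2}$. These costs are supermodular by Lemma~\ref{lem:doubling}.

As above, an EF1 allocation $A$ consists of one pair and $n-1$ singletons, and the holder $i$ of the pair has $b_i\in A_i$. At most one other agent assigns the pair cost $H^4$. Thus $\own(A)\ge(n-1)H^4$ and $\obs(A)\le H^4+n^2H^3$. Take $H$ large and apply Lemma~\ref{lem:certificate}.
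\end{proof}

Three agents are necessary for such examples. The proof of the following is in Appendix~\ref{app:two}.

\begin{proposition}\label{prop:two}
Every monotone instance with two agents has a lottery that is ex-ante EF and ex-post EF1.
\end{proposition}

\section{Impossibility: Ex-ante EF + Ex-post EF$k$ for Bads}\label{sec:large}

The examples above are trivial under EF2, so one might hope that removing a few more bads always suffices. Our main lower bound rules this out. We have not optimized its constants.

\begin{theorem}\label{thm:lower}
Let $n,k$ be integers with $1\le k\le10^{-5}\sqrt{n/\ln n}$.
\begin{enumerate}
\item There is an instance with $n$ agents and submodular valuations over bads in which no lottery is ex-ante EF and ex-post EF$k$. The same holds with subadditive costs in place of submodular valuations.
\item There is an instance with $n$ agents and monotone costs in which no lottery is ex-ante $\frac32$-EF and ex-post EF$k$.
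\end{enumerate}
\end{theorem}

Fix $n$ and $k$ as in the theorem, and set
\[
K=10^4k^2,\qquad m=nK+1.
\]
The hypothesis implies
\begin{equation}\label{eq:params}
n\ge10^{10},\qquad K\le\frac{n}{10^6\ln n},\qquad n\le m\le2nK\le n^2.
\end{equation}
Call a set of bads \emph{small} if it has at most $K$ elements, and \emph{large} otherwise. Each agent $i$ will have a set $T_i\subseteq M$. We say that $S$ is \emph{familiar} to $i$ if
\[
|S\setminus T_i|\le K/2-2k.
\]
Subsets of familiar sets are familiar.

The plan is as follows. Agent $i$ ranks small sets by how many elements of $T_i$ they contain, and she pays a high penalty for a large set unless it is familiar to her. Every large bundle of an EF$k$ allocation will be familiar to almost half of the agents. Ex-ante fairness then requires that holders, too, often escape the penalty. But a large familiar bundle contains many elements of $T_i$, even after $k$ removals. So agent $i$ can hold one only if \emph{every} small bundle contains many elements of $T_i$. We show that this cannot be arranged for many agents at once.

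\subsection{The Set System}

Write $\chi_i(S)=|S\cap T_i|-|S\setminus T_i|$.

\begin{lemma}\label{lem:sets}
There are sets $T_1,\dots,T_n\subseteq M$ with the following properties.
\begin{enumerate}
\item[(P1)] Every set of at most $K+k$ bads is familiar to at least $0.45n$ agents.
\item[(P2)] For any five pairwise disjoint small sets $S_1,\dots,S_5$, at most $n/20$ agents $i$ satisfy $|S_\ell\cap T_i|>K/2$ for all $\ell\in[5]$.
\item[(P3)] $\chi_i(M)\le n/2$ for every $i\in N$.
\item[(P4)] $\sum_{i\in Q}\chi_i(L)\ge-2\sqrt{m\,|Q|\,|L|}$ for all $Q\subseteq N$ and $L\subseteq M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put each bad in each $T_i$ independently with probability $1/2$. We show that each property fails with probability less than $1/4$, using Hoeffding's inequality and~\eqref{eq:params}.

For (P1), it suffices to consider sets $S$ of size exactly $K+k$. The variable $|S\setminus T_i|$ is binomial, and it is at most $(K+k)/2$ with probability at least $1/2$. It takes any one value with probability at most $1/\sqrt{K}=1/(100k)$. At most $5k/2$ integers lie in $(K/2-2k,\,(K+k)/2]$. Hence $S$ is familiar to each agent with probability at least $0.475$, independently across agents. The probability that $S$ is familiar to fewer than $0.45n$ agents is at most $e^{-n/800}$. There are at most $m^{2K}\le e^{n/10^5}$ choices of $S$.

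For (P2), the five sets can be enlarged to pairwise disjoint sets of size exactly $K$, so we consider only those. Each agent satisfies the condition with probability at most $1/32$, independently. The probability that more than $n/20$ agents do is at most $e^{-2(1/20-1/32)^2n}\le e^{-n/1500}$. There are at most $m^{5K}\le e^{n/10^5}$ choices of the five sets.

For (P3), each agent fails with probability at most $e^{-n^2/(8m)}\le e^{-n/(16K)}\le n^{-2}$.

For (P4), we may assume that $Q$ and $L$ are nonempty. The sum consists of $|Q||L|$ independent uniform signs, so the inequality fails with probability at most $e^{-2m}$. There are at most $2^{n+m}\le4^m$ pairs $(Q,L)$, and $4<e^2$.
\end{proof}

\subsection{The Structure of EF$k$ Allocations}

Fix sets as in Lemma~\ref{lem:sets}. Call a profile of nondecreasing costs \emph{compatible} if, for every agent $i$,
\begin{enumerate}
\item[(C1)] every large set costs strictly more than every small set, and
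\item[(C2)] for small sets $S,S'$, if $|S\cap T_i|>|S'\cap T_i|$ then $c_i(S)>c_i(S')$.
\end{enumerate}
These conditions place no restriction on how large sets compare with one another. They already determine who can hold them.

\begin{lemma}\label{lem:structure}
Let the costs be compatible, and let $A$ be an EF$k$ allocation with $t$ large bundles. Then $t\ge1$, every large bundle of $A$ is familiar to at least $0.45n$ agents, and at most $t/10$ large bundles are familiar to their holders.
\end{lemma}
\begin{proof}
Since $m>nK$, we have $t\ge1$. Since $t(K+1)\le m$, the number of small bundles is $s=n-t\ge(n-1)/(K+1)\ge5$.

A bundle with more than $K+k$ bads remains large after $k$ removals. By (C1), its holder would still envy every small bundle. So every bundle has at most $K+k$ bads, and (P1) gives the second claim.

Let $Q$ be the set of agents who hold a large bundle that is familiar to them. For $i\in Q$,
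\[
|A_i\cap T_i|\ge K+1-(K/2-2k)>K/2+2k.
\]
Let $A_h$ be small. By EF$k$, there is a set $D$ with $|D|\le k$ and $c_i(A_i\setminus D)\le c_i(A_h)$. The set $A_i\setminus D$ is small by (C1), so (C2) gives $|A_h\cap T_i|\ge|(A_i\setminus D)\cap T_i|$. Therefore,
\begin{equation}\label{eq:rich}
|A_h\cap T_i|>K/2+k\qquad\text{for every $i\in Q$ and every small bundle $A_h$.}
\end{equation}

If $t\ge n/2$, apply (P2) to any five small bundles. This gives $|Q|\le n/20\le t/10$.

Suppose instead that $t<n/2$, so that $s>n/2$. Let $L$ be the union of the large bundles; then $|L|\le2Kt$. For $i\in Q$, inequality~\eqref{eq:rich} shows that $\chi_i(A_h)\ge2k$ for every small bundle $A_h$. Using (P3),
\[
\chi_i(L)\le\chi_i(M)-2ks\le n/2-kn\le-kn/2.
\]
Summing over $Q$ and applying (P4), we get $|Q|\cdot kn/2\le2\sqrt{m|Q||L|}$. Hence, by~\eqref{eq:params},
\[
|Q|\le\frac{16\,m|L|}{k^2n^2}\le\frac{64K^2}{k^2n}\,t=\frac{64\cdot10^4K}{n}\,t\le\frac{0.64}{\ln n}\,t\le\frac t{10}.\qedhere
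\]
\end{proof}

\subsection{The Costs}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $Z=2^{K^2+K}$ and $H=200nZ$. Define $c_i(\emptyset)=0$ and
\[
c_i(S)=\begin{cases}
2^{K|S\cap T_i|+|S|}&\text{if $S$ is small and nonempty,}\\
2Z&\text{if $S$ is large and familiar to $i$,}\\
2Z+H&\text{if $S$ is large and not familiar to $i$.}
\end{cases}
\]
Small sets cost at most $Z$, and supersets of unfamiliar sets are unfamiliar. So $c_i$ is nondecreasing and satisfies (C1). For (C2), an additional element of $T_i$ raises the exponent by $K$, while the sizes of two nonempty small sets differ by at most $K-1$.

Let $A$ be any allocation that satisfies the conclusion of Lemma~\ref{lem:structure}. At least $0.9t$ holders pay the penalty $H$, and each large bundle carries the penalty for at most $0.55n$ agents. Therefore,
\begin{equation}\label{eq:gap}
\own(A)\ge0.9(n-1)tH\ge0.89\,ntH,\qquad
\obs(A)\le0.55\,ntH+2Zn^2\le0.56\,ntH.
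\end{equation}
Thus $\own(A)>\frac32\obs(A)$ for every EF$k$ allocation. Lemma~\ref{lem:certificate} proves part~2.

For part~1, let
\[
c_i'(S)=c_i(S)+H\cdot3^{|S|}\cdot\one[S\text{ is large}].
\]
Adding a bad at least doubles $c_i'$. This is clear when the original set is small. When it is large, it follows from $2Z+H3^{|S|+1}\ge2(2Z+H+H3^{|S|})$. By Lemma~\ref{lem:doubling}, the costs $c_i'$ are supermodular, so the valuations $-c_i'$ are submodular.

The new profile is compatible, so its EF$k$ allocations satisfy the conclusion of Lemma~\ref{lem:structure}. The added term is the same for all agents, so $\own(A)-\obs(A)$ is unchanged and is positive by~\eqref{eq:gap}. Now apply Lemma~\ref{lem:certificate} with $\alpha=1$.

The same argument applies to $c_i''(S)=c_i(S)+(2Z+H)\cdot\one[S\ne\emptyset]$. These costs are subadditive because any two nonempty sets have costs within a factor of two of each other.
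\end{proof}

Corollary~\ref{cor:prop} applies to the submodular instance just constructed. It therefore has an ex-ante EF lottery that is ex-post EF$_1^1$ and Prop1, although it has none that is ex-post EF$k$.

\section{Possibility: Ex-ante EF + Ex-post EF$k$ for Prime Powers}\label{sec:upper}

\begin{theorem}\label{thm:upper}
If $n$ is a prime power, every monotone instance has a lottery that is ex-ante EF and ex-post EF$k$ for some $k\le16\sqrt{n\ln n}$.
\end{theorem}

We find one partition that is EF$k$ under every assignment of its bundles, and then assign the bundles uniformly at random. Following~\cite{DF25,HMMS25}, we obtain a fractional partition from a necklace-splitting argument~\cite{Alon87} and round it independently. Since marginal values may be unbounded, we equalize smoothed medians rather than expectations.

Let $n=p^e$ with $p$ prime, and identify $[n]$ with the group $G=(\mathbb Z_p)^e$. Let $X_q$ be the join of $q+1$ copies of $G$. A point of $X_q$ consists of weights $z_0,\dots,z_q\ge0$ summing to one, with a label in $G$ for each positive weight. The group acts by translating the labels. It also acts on $W=\{y\in\R^G:\sum_jy_j=0\}$ by permuting coordinates.

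\begin{proposition}[\"Ozaydin; Volovikov~\cite{Vol96}]\label{prop:volovikov}
If $q\ge d(n-1)$, then every continuous $G$-equivariant map $X_q\to W^d$ has a zero.
\end{proposition}

For $x\in[0,1]^M$, let $R(x)$ contain each item $b$ independently with probability $x_b$, and let $\nu(x)=\sum_bx_b(1-x_b)$. Suppose that $\phi:2^M\to\R$ changes by at most one when an item is added or removed. The Doob martingale of $\phi(R(x))$ has increments of absolute value at most one, and their conditional variances sum to at most $\nu(x)$. Freedman's inequality~\cite{Fre75} gives, for $a>0$ and either sign,
\begin{equation}\label{eq:freedman}
\Pr\bigl[\pm\bigl(\phi(R(x))-\E[\phi(R(x))]\bigr)\ge a\bigr]\le\exp\Bigl(-\frac{a^2}{2\nu(x)+2a/3}\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $f_i=v_i$ for goods and $f_i=c_i$ for bads, so that $f_i$ is nondecreasing. Scale $f_i$ so that its distinct values differ by more than $2$. Put $a=4\sqrt{n\ln n}$ and $r=\lfloor2a\rfloor$, and let $\bar f_i(S)=\min_{|D|\le r}f_i(S\setminus D)$.

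Define $\mu_i(x)$ as the solution $\mu$ of $\E[\tanh(\bar f_i(R(x))-\mu)]=0$. The left side is continuous in $(x,\mu)$, strictly decreasing in $\mu$, and changes sign on a fixed bounded interval. So $\mu_i$ is well defined and continuous. Since $\tanh1>3/4$, we have
\begin{equation}\label{eq:median}
\Pr[\bar f_i(R(x))\ge\mu_i(x)-1]\ge\tfrac37,\qquad\Pr[\bar f_i(R(x))\le\mu_i(x)+1]\ge\tfrac37.
\end{equation}

Let $q=(n+1)(n-1)$, and view the items as consecutive unit intervals of $[0,m]$. A point of $X_q$ cuts $[0,m]$ into consecutive labeled pieces of lengths $mz_0,\dots,mz_q$. Let $x^j_b$ be the length of the part of item $b$ that has label $j$. For each of the $n+1$ functions $\mu_1,\dots,\mu_n,\nu$, evaluate it at $x^1,\dots,x^n$ and subtract the average. This defines a continuous equivariant map $X_q\to W^{n+1}$, which has a zero by Proposition~\ref{prop:volovikov}.

At this zero, $\mu_i(x^j)$ has a value $\theta_i$ that does not depend on $j$. At most $q$ items are cut, and each contributes at most one to $\sum_j\nu(x^j)$. The $n$ terms of this sum are equal, so $\nu(x^j)\le n$ for every $j$.

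Independently place each item $b$ in bundle $B_j$ with probability $x^j_b$. Then $B_j$ is distributed as $R(x^j)$. Let
\[
\mathcal U_i=\{S:\bar f_i(S)\ge\theta_i-1\},\qquad\mathcal L_i=\{S:\bar f_i(S)\le\theta_i+1\},
\]
and let $\phi$ be the Hamming distance to one of these families. Since $a\le3n$, the right side of~\eqref{eq:freedman} is at most $n^{-4}$. By~\eqref{eq:median}, $\phi(B_j)=0$ with probability at least $3/7>n^{-4}$, so $\E[\phi(B_j)]<a$. Hence $\Pr[\phi(B_j)>r]\le n^{-4}$. There are $2n^2$ choices of a family and a bundle. So in some outcome, every bundle is within distance $r$ of every family. Fix such an outcome.

Take any agent $i$ and bundles $B_j,B_h$. Choose $U\in\mathcal U_i$ within distance $r$ of $B_h$. Then
\[
f_i(B_h)\ge f_i(U\cap B_h)\ge\bar f_i(U)\ge\theta_i-1.
\]
Choose $L\in\mathcal L_i$ within distance $r$ of $B_j$, and $D$ with $|D|\le r$ and $f_i(L\setminus D)\le\theta_i+1$. The set $B'=(B_j\cap L)\setminus D$ omits at most $2r$ items of $B_j$, and $f_i(B')\le\theta_i+1\le f_i(B_h)+2$. By our scaling, $f_i(B')\le f_i(B_h)$.

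Thus every assignment of these bundles is EF$k$ with $k=2r$. Under a uniformly random assignment, all agents have the same distribution over bundles, so the lottery is ex-ante EF.
\end{proof}

\section{Discussion}\label{sec:discussion}

With additive valuations, EF$_1^1$ serves as a concession that makes room for efficiency~\cite{FSV20}. Without additivity it plays a more basic role. It is compatible with exact ex-ante envy-freeness for all monotone preferences, whereas for bads no guarantee of the form EF$k$ with constant $k$ is.

Our lower bounds use a feature that is specific to bads. EF$k$ restricts who may hold a bundle through its subsets, which leaves the cost of the bundle itself free. For goods, EF$k$ uses the holder's value for her whole bundle, the same quantity that enters her expected utility. The constructions therefore do not transfer.

\medskip\noindent\textbf{Open Question:} \emph{Does every instance with monotone goods have an ex-ante EF lottery over complete EF1 allocations? What about EF$k$ allocations for some constant $k$?}\medskip

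Two further gaps concern our positive results. Theorem~\ref{thm:upper} needs $n$ to be a prime power, and Theorem~\ref{thm:ef11} relies on a fixed-point argument that does not give an efficient algorithm.

\medskip\noindent\textbf{Open Question:} \emph{Does Theorem~\ref{thm:upper} hold for every $n$? Can an ex-ante EF and ex-post EF$_1^1$ lottery be found with polynomially many value queries?}

\appendix
\section*{Appendix}
\section{Omitted Material from Section~\ref{sec:small}}\label{app:two}

We show that two agents always have a partition that is EF1 under both assignments of its bundles. Kyropoulou, Suksompong, and Voudouris~\cite{KSV20} proved this for responsive valuations. A fair coin flip between the two assignments then gives Proposition~\ref{prop:two}.

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $f_i=v_i$ for goods and $f_i=c_i$ for bads. Call $S$ \emph{heavy} for $i$ if $S\ne\emptyset$ and $f_i(S\setminus\{b\})>f_i(M\setminus S)$ for all $b\in S$. Supersets of heavy sets are heavy, and a set and its complement cannot both be heavy. Let $\tau_i(S)$ be $1$ if $S$ is heavy, $-1$ if $M\setminus S$ is heavy, and $0$ otherwise. We need a set $S$ at which $\tau=(\tau_1,\tau_2)$ equals $(0,0)$. Suppose there is none.

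Each $\tau_i$ is nondecreasing and satisfies $\tau_i(M\setminus S)=-\tau_i(S)$. It cannot jump from $-1$ at $S$ to $1$ at $S\cup\{b\}$, since each of $f_i(S)$ and $f_i(M\setminus(S\cup\{b\}))$ would then exceed the other. So each $\tau_i$ vanishes somewhere on every maximal chain from $\emptyset$ to $M$. If $\tau_i(\emptyset)=0$ for some $i$, then $\tau_i$ is identically zero and a common zero exists. Hence $\tau(\emptyset)=(-1,-1)$.

Order the items and follow $\tau$ along the prefixes. The first value other than $(-1,-1)$ is $(0,-1)$ or $(-1,0)$. In the first case, say that agent $1$ \emph{leads}. When $\tau_2$ reaches $0$, we must then have $\tau_1=1$. So $\tau_1\ge\tau_2$ on all prefixes, with strict inequality on at least two. The case in which agent $2$ leads is symmetric.

Swapping two adjacent items changes only one prefix, so it cannot change the leader. All orders therefore have the same leader. But reversing the order replaces the prefixes by their complements, which negates $\tau$ and changes the leader. This is a contradiction.
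\end{proof}

\end{document}
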